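# An elementary proof of the boundary theorem for the unipotent variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\bar G$ be the wonderful compactification of an adjoint simple group $G$. By a theorem of X. He, the boundary of the closure in $\bar G$ of the unipotent variety, or of any Steinberg fiber, is the union of the $G$-stable pieces of full support. We give a short proof, uniform in the type and the characteristic. The difficult inclusion follows from the Bruhat decomposition, the completeness of the flag variety, and the fact that a Coxeter element fixes no nonzero vector.

## Introduction

Let $G$ be an adjoint simple group and $\bar G$ its wonderful compactification. Lusztig [L] divided $\bar G$ into finitely many conjugation-stable pieces $Z_{J,w}$. He conjectured that the boundary $\bar{\mathcal U}-\mathcal U$ of the unipotent variety is a union of pieces. X. He [H1, 4.3, 4.5] proved this. The pieces that occur are those with $w$ of full support, their union is the "nilpotent cone" of $\bar G$, and every Steinberg fiber has the same boundary. We reprove all of these statements (Theorem 4.2).

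The difficulty is to show that a piece of full support lies in the closure. In [H1] this is checked type by type. He and Thomsen [HT] gave a uniform proof, which also covers twisted conjugation, a case not treated here. They construct a compactification of the simply connected cover, determine the common zeros of the trace sections on its boundary, and combine Krull's theorem with Lusztig's formula for $\dim Z_{J,w}$. Springer's proof [Sp] also rests on a proper intersection (see the account in [H3, §3]). A further proof [H3, Theorem 3.3] works over $\bar{\mathbb F}_p$. It uses the loop group, affine Deligne–Lusztig varieties, Lang's theorem and the closure relations among the pieces [H2].

Our argument needs none of these tools. Let $c$ be a Coxeter element. The coset $\dot cT$ lies in one conjugacy class, so its limit point $\dot ch_J$ is in the closure of *some* Steinberg fiber. Now if a point $z$ is in the closure of one fiber, then $Bz$ meets the closure of *every* fiber, because any two Borel subgroups share a maximal torus. For $c\in W^J$ the set $B\dot ch_J$ is a single $B$-conjugacy class, so it lies in the closure of every fiber. The Bruhat order then gives the other pieces.

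The closest earlier argument is that of [H3, §3]. We take from it the use of the conjugates $\dot ct$ of $\dot c$, and our Lemma 3.1 is a finite-dimensional version of a device in the proof of [H3, Proposition 3.1]. The new step is to start from the Steinberg fiber through $\dot c$, instead of moving $\dot c$ to $1$ by Lang's theorem. This removes the Frobenius map, the loop group and the condition on the characteristic. The reduction to Coxeter elements goes back to [H1, 2.10, 2.11]. That the Coxeter pieces are single orbits is also known (see [H1, 3.1], and the result of Springer quoted in [H3, 1.4]). We prove both facts directly.

Section 1 fixes notation. Section 2 derives the formula $Z_{J,w}=G\cdot B\dot wh_J$ from Lusztig's definition. The papers [HT] and [H3] take this formula and the resulting partition of $\bar G$ as their starting point, and a reader who does the same may skip Section 2. Section 3 proves the difficult inclusion, and Section 4 finishes the proof.

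## 1. Preliminaries

**1.1.** Let $G$ be a connected simple group of adjoint type over an algebraically closed field $k$. Fix opposite Borel subgroups $B=TU$ and $B^-$, with $T=B\cap B^-$. Let $W$ be the Weyl group and $\dot w$ a representative of $w\in W$. The simple roots, simple reflections and fundamental weights are $\alpha_i,s_i,\omega_i$ for $i\in I$. We identify subsets of $I$ with sets of simple roots. The set of $i$ such that $s_i$ occurs in a reduced word for $w$ is $\operatorname{supp}(w)$.

For $J\subset I$, let $P_J\supset B$ and $P_J^-\supset B^-$ be the corresponding opposite parabolic subgroups. Put $L_J=P_J\cap P_J^-$ and $B_J=B\cap L_J$. Let $W_J$ be the Weyl group of $L_J$, with longest element $w_0^J$, and let $w_0=w_0^I$. Put
$$W^J=\{w\mid w\alpha_j>0\text{ for all }j\in J\},\qquad {}^KW=(W^K)^{-1},\qquad {}^KW^J={}^KW\cap W^J.$$
We write $U_P$ for the unipotent radical of $P$, and ${}^gH=gHg^{-1}$.

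Section 2 uses two standard facts about an element $u\in{}^KW^J$ (see [C, 2.7, 2.8]). Put $K'=J\cap u^{-1}K$.

(a) The intersections of ${}^{\dot u^{-1}}P_K$ with $P_J$ and with $P_J^-$ both project onto $L_J\cap P_{K'}$ in $L_J$.

(b) Every element of ${}^KW\cap W_KuW_J$ has the form $uv'$ with $v'\in W_J\cap{}^{K'}W$.

**1.2.** Let $\bar G$ be the wonderful compactification of $G$ ([DP], [DS], [BK, 6.1]). We write the action of $G\times G$ as left and right multiplication. "Conjugation" means $z\mapsto gzg^{-1}$, and $G\cdot X$ is the union of the conjugates of $X$. A bar denotes closure in $\bar G$. There are base points $h_J$, for $J\subset I$, with the following properties.

(a) $\bar G=\bigsqcup_{J\subset I}Z_J$, where $Z_J=Gh_JG$. Here $h_I=1$ and $Z_I=G$.

(b) $qh_J=h_Jp$ if and only if $q\in P_J^-$, $p\in P_J$, and $q,p$ have the same image in $L_J/Z(L_J)$. In particular, $L_J$ commutes with $h_J$, and $U_{P_J^-}h_J=\{h_J\}=h_JU_{P_J}$.

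(c) $h_J=\lim_{\epsilon\to0}\mu(\epsilon)$ for every dominant cocharacter $\mu$ such that $J=\{j\mid\langle\alpha_j,\mu\rangle=0\}$. In particular, $h_J\in\bar T$.

For $w\in W^J$ put $O_{J,w}=B\dot wh_J$. Since ${}^{\dot w}B_J\subset B$, property (b) gives

(d) $O_{J,w}=B\dot wB_Jh_J=B\dot wh_JB$.

**1.3.** For $t\in T$ put $F_t=G\cdot tU$. This is the set of elements whose semisimple part is conjugate to $t$ (see [St1, §6]). The sets $F_t$ are the Steinberg fibers. They cover $G$, and $F_1$ is the unipotent variety $\mathcal U$.

The set $tU$ is stable under conjugation by $B$, and $G/B$ is complete. Hence $F_t$ is closed in $G$, and
$$\bar F_t=G\cdot t\bar U.$$

## 2. The pieces $Z_{J,w}$

**2.1.** We recall Lusztig's definition ([L], in the form given in [H1, 2.1, 2.2, 2.5]). For parabolic subgroups $P,Q$ put $P^Q=(P\cap Q)U_P$. Write $\operatorname{pos}(P,Q)=u$ if $(P,Q)$ is conjugate to $(P_K,{}^{\dot u}P_{K'})$ with $u\in{}^KW^{K'}$.

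Given $z=xh_Jy^{-1}\in Z_J$, start with
$$Q_0={}^yP_J,\qquad Q_0'={}^xP_J^-,\qquad \gamma_0=U_{Q'_0}\,xy^{-1}\,U_{Q_0}.$$
At step $n$, choose $g_n\in\gamma_n$ such that ${}^{g_n}Q_n$ contains a Levi subgroup of $Q_n\cap Q_n'$. Put $R_n=(Q'_n)^{Q_n}$, and define
$$Q'_{n+1}=Q_n^{Q'_n},\qquad {}^{g_n}Q_{n+1}=({}^{g_n}Q_n)^{R_n},\qquad \gamma_{n+1}=U_{Q'_{n+1}}\,g_n\,U_{Q_{n+1}}.$$
In setting up this construction, Lusztig shows the following.

- The groups $Q'_n$ and ${}^gQ_n$ have a common Levi subgroup for $g\in\gamma_n$.
- The element $u_n=\operatorname{pos}(Q'_n,Q_n)$ depends only on $z$.
- We have $Q'_n=Q_n$ for large $n$.

Put $\beta(z)=u_0u_1u_2\cdots$. For $w\in W^J$, the corresponding piece is
$$Z_{J,w}=\{z\in Z_J\mid\beta(z)=w_0w_0^Jw^{-1}\}.$$
By definition the pieces are disjoint and stable under conjugation.

The next lemma follows the computation in [H1, 2.3].

**Lemma 2.2.** *For $w\in W^J$ we have $O_{J,w}\subset Z_{J,w}$.*

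*Proof.* After conjugation, it suffices to treat $z=\dot wh_Jb$ with $b\in B$. Put $g=\dot wb$. We show by induction that
$$Q_n=P_{J_n}\text{ for some }J_n\subset J,\qquad T\subset Q'_n,\qquad g\in\gamma_n.$$
This is clear for $n=0$. Assume it for $n$. The groups $Q'_n$ and ${}^gQ_n={}^{\dot w}P_{J_n}$ contain $T$ and have a common Levi subgroup. They therefore share the Levi subgroup $M={}^{\dot w}L_{J_n}$ containing $T$. Since $M\cap L_{J_n}$ is a Levi subgroup of $Q_n\cap Q'_n$, we may take $g_n=g$. Then $g\in\gamma_{n+1}$ and $T\subset Q'_{n+1}$. As $w\in W^J$, we have
$${}^{\dot w}B_{J_n}\subset B\cap M\subset Q_n\cap Q_n'\subset R_n.$$
So ${}^gQ_{n+1}$ contains ${}^{\dot w}(B_{J_n}U_{Q_n})={}^gB$. Thus $B\subset Q_{n+1}\subset Q_n$, which completes the induction.

Write $Q'_n={}^{\dot v_n^{-1}}P_{K_n}$ with $v_n\in{}^{K_n}W$. Then $u_n$ is the shortest element of $W_{K_n}v_nW_{J_n}$. By 1.1(b), $v_n=u_nv'$ with $v'\in W_{J_n}\cap{}^{K'}W$, where $K'=J_n\cap u_n^{-1}K_n$. By 1.1(a), $Q'_{n+1}={}^{\dot v'^{-1}}P_{K'}$. Hence $v_n=u_nv_{n+1}$. Since $v_n=1$ for large $n$, we get $\beta(z)=v_0$.

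Finally, put $v=w_0w_0^Jw^{-1}$ and $K=-w_0J$. Then $Q'_0={}^{\dot w}P_J^-={}^{\dot v^{-1}}P_K$, and $v^{-1}K=wJ$ consists of positive roots. So $v_0=v$. ∎

The proof of the next lemma is a short form of Lusztig's descent through parabolic subgroups.

**Lemma 2.3.** *Every $z\in Z_J$ is conjugate to a point of $O_{J,u}$ for some $u\in W^J$.*

*Proof.* For a subgroup $Q$ of $G$ put $\psi_z(Q)=\{g\in G\mid zg\in Qz\}$. The map $\psi_z$ preserves inclusions, and $\psi_{xzy}({}^xQ)={}^{y^{-1}}\psi_z(Q)$ for $x,y\in G$.

Let $K\subset I$. By the Bruhat decomposition and 1.2(b), we can write $z=p\dot uh_Jy$ with $p\in P_K$, $u\in{}^KW^J$ and $y\in G$. By 1.2(b) and 1.1(a),
$$\psi_z(P_K)={}^{y^{-1}}\psi_{h_J}({}^{\dot u^{-1}}P_K)={}^{y^{-1}}P_{J\cap u^{-1}K}.\tag{$*$}$$
It follows that $\psi_z$ takes parabolic subgroups to parabolic subgroups. The chain $G\supset\psi_z(G)\supset\psi_z^2(G)\supset\cdots$ therefore ends at a parabolic subgroup fixed by $\psi_z$. After conjugating $z$, we may assume that this subgroup is some $P_K$. Then $(*)$ gives $K\subset J$, $uK=K$ and $y\in P_K$. So $z$ is conjugate to $yp\dot uh_J$, which lies in $U_{P_K}m\dot uh_J$ for some $m\in L_K$.

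The element $\dot u$ normalizes $L_K$ and $B_K$. Every automorphism of $L_K$ stabilizes a Borel subgroup [St2, 7.2]. Hence there is $l\in L_K$ such that $lm\dot ul^{-1}$ normalizes $B_K$. This element lies in $L_K\dot u$, so it lies in $B_K\dot u$. Since $l$ normalizes $U_{P_K}$ and commutes with $h_J$, the point $z$ is conjugate to a point of $U_{P_K}B_K\dot uh_J=O_{J,u}$. ∎

The two lemmas and the disjointness of the pieces give the following statement, first proved in [H1, 2.6].

**Proposition 2.4.** *We have $Z_J=\bigsqcup_{w\in W^J}Z_{J,w}$ and $Z_{J,w}=G\cdot O_{J,w}$.*

## 3. The pieces of full support

**Lemma 3.1.** *If $z\in\bar F_{t_0}$ for some $t_0\in T$, then $Bz$ meets $\bar F_t$ for every $t\in T$.*

*Proof.* By 1.3, $z\in g\,t_0\bar U\,g^{-1}$ for some $g\in G$. The set $t_0\bar U$ is stable under conjugation by $B$. So by the Bruhat decomposition we may take $g\in B\dot v$ for some $v\in W$. Then $gTg^{-1}\subset B$, and the point $(g\,tt_0^{-1}g^{-1})\,z$ lies both in $Bz$ and in $g\,t\bar U\,g^{-1}\subset\bar F_t$. ∎

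**3.2.** A *Coxeter element* is a product $c$ of all the simple reflections, each taken once. It fixes no nonzero vector $\lambda$ in the real span of the roots. Indeed, successive factors of $c$ change $\lambda$ by multiples of distinct simple roots. If $c\lambda=\lambda$, all these multiples vanish, so every $s_i$ fixes $\lambda$.

It follows that the endomorphism $t\mapsto\dot c^{-1}t\dot c\,t^{-1}$ of $T$ is surjective. In other words,

(a) *$\dot cT$ is a single $T$-conjugacy class.*

**Lemma 3.3.** *If $c\in W^J$ is a Coxeter element, then $O_{J,c}$ is a single $B$-conjugacy class.*

*Proof.* By 1.2(d), $O_{J,c}$ is stable under conjugation by $B$. Put $z=\dot ch_J$. The torus $T$ normalizes $U$ and commutes with $h_J$. So by 3.2(a), every point of $O_{J,c}=U\dot cTh_J$ is $T$-conjugate to $uz$ for some $u\in U$.

Let $\pi:U\to U\cap L_J$ be the projection with kernel $U_{P_J}$, and put $\phi(u)=\dot c\,\pi(u)\,\dot c^{-1}$. Since $c\in W^J$, the map $\phi$ is an endomorphism of $U$. By 1.2(b),
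$$u^{-1}(uz)u=zu=\phi(u)z.$$
Thus $uz$ is $U$-conjugate to $\phi^n(u)z$ for every $n$.

Take $n$ to be the order of $c$. The map $\phi$ either kills a root subgroup $U_\alpha\subset U$ or sends it onto $U_{c\alpha}$. If $\phi^n(U_\alpha)\neq1$, then $\alpha,c\alpha,\dots,c^{n-1}\alpha$ are all positive. Their sum is then a nonzero vector fixed by $c$, contrary to 3.2. So $\phi^n$ is trivial, and $uz$ is $U$-conjugate to $z$. ∎

**Lemma 3.4.** *If $w\in W^J$ and $\operatorname{supp}(w)=I$, there is a Coxeter element $c\in W^J$ with $O_{J,w}\subset\overline{O_{J,c}}$.*

*Proof.* In a reduced word for $w$, keep only the rightmost occurrence of each letter. The resulting subword represents a Coxeter element $c\le w$.

Let $j\in J$. Since $ws_j>w$, some letter after the last $s_j$ in the word for $w$ does not commute with $s_j$. That letter also follows $s_j$ in the word for $c$. Let $s_m$ be the rightmost letter of $c$ that follows $s_j$ and does not commute with it. The coefficient of $\alpha_m$ in $c\alpha_j$ is $-\langle\alpha_j,\alpha_m^\vee\rangle>0$, so $c\alpha_j>0$. Hence $c\in W^J$.

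Put $x=w_0^J$. Then $cx\le wx$, so $B\dot w\dot xB^-$ lies in the closure of $B\dot c\dot xB^-$ in $G$. Apply the morphism $g\mapsto g\dot x^{-1}h_J$. Since ${}^{\dot x}B^-=B_JU_{P_J^-}$, it maps these two cells onto $O_{J,w}$ and $O_{J,c}$, by 1.2(b) and 1.2(d). ∎

**Proposition 3.5.** *Let $F$ be a Steinberg fiber. If $w\in W^J$ and $\operatorname{supp}(w)=I$, then $Z_{J,w}\subset\bar F$.*

*Proof.* Take $c$ as in Lemma 3.4, and let $F_{t_0}$ be the fiber containing $\dot c$. By 3.2(a), $\dot cT\subset F_{t_0}$. Since $h_J\in\bar T$, we get $\dot ch_J\in\bar F_{t_0}$. By Lemma 3.1, $O_{J,c}=B\dot ch_J$ meets $\bar F$. By Lemma 3.3, it is contained in $\bar F$. Hence $O_{J,w}\subset\bar F$, and Proposition 2.4 gives $Z_{J,w}\subset\bar F$. ∎

## 4. The boundary of $\bar{\mathcal U}$

**4.1.** Let $V_i$ be the simple module of lowest weight $-\omega_i$ for the simply connected cover of $G$. The map $G\to PGL(V_i)$ extends to a $G\times G$-equivariant morphism $\bar\rho_i:\bar G\to\mathbb P(\operatorname{End}V_i)$ [DS, 3.15]. Let $\mathcal N$ be the set of $z\in\bar G$ such that, for every $i$, the point $\bar\rho_i(z)$ is represented by a nilpotent endomorphism. This set is stable under conjugation.

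Choose a basis of weight vectors of $V_i$ in which $U$ is upper unitriangular and the lowest weight vector comes last. Take $\mu$ as in 1.2(c). Then $\bar\rho_i(h_J)$ is represented by the projection $e_J$ onto the sum of the weight spaces on which $\mu$ is minimal. So $e_J$ is diagonal, with last entry $1$. If $J\ne I$, then $\mu\neq0$, and $\mu$ does not act by scalars because $G$ is simple. In that case $e_J$ is singular.

**Theorem 4.2** (He)**.** *For every Steinberg fiber $F$, and in particular for $F=\mathcal U$,*
$$\bar F-F=\mathcal N=\bigsqcup_{J\subsetneq I}\ \bigsqcup_{\substack{w\in W^J\\ \operatorname{supp}(w)=I}}Z_{J,w}.$$

*Proof.* Denote the union on the right by $\mathcal Z$. It is disjoint from $G$, so Proposition 3.5 gives $\mathcal Z\subset\bar F-F$. The other two inclusions are linear algebra, as in [H1, 4.3] and [HT, 4.4].

Let $F=F_t$ and $z\in\bar F-F$, and fix $i\in I$. Since $F$ is closed in $G$, the point $z$ lies in some $Z_J$ with $J\ne I$. So $\bar\rho_i(z)$ is represented by a singular matrix $A$. By 1.3 we may assume that $z\in t\bar U$. Let $D$ be an invertible diagonal matrix representing $\bar\rho_i(t)$. The upper triangular matrices whose diagonal part is a multiple of $D$ form a linear subspace of $\operatorname{End}V_i$. Its projectivization contains $\bar\rho_i(tU)$, hence also $\bar\rho_i(z)$. As $A$ is singular, its diagonal part is zero, so $A$ is nilpotent. This proves $\bar F-F\subset\mathcal N$.

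Now let $z\notin\mathcal Z$. By Proposition 2.4, $z$ is conjugate to $b\dot wh_J$ with $b\in B$, $w\in W^J$ and $\operatorname{supp}(w)\ne I$. (If $J=I$, then $w=1$.) Choose $i\notin\operatorname{supp}(w)$, so that $w\omega_i=\omega_i$. Let $V'\subset V_i$ be the hyperplane spanned by all basis vectors except the last. It is stable under $e_J$ and under lifts of $b$ and $\dot w$. Each of these three maps acts on the line $V_i/V'$ by a nonzero scalar. Their product is therefore not nilpotent, and $z\notin\mathcal N$. This proves $\mathcal N\subset\mathcal Z$. ∎
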